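\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Positronium and Muonium 1S-2S Laser Spectroscopy\\
with the Second-Order Doppler Shift Compensated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to compensate time dilation in the 1S-2S transition of positronium and muonium. For positronium, a magnetic field of 110.1114(5)~mT, normal to the plane of two Ramsey beams, cancels the shift at leading order for all velocities in that plane. We bound the remainder to all orders in the motional electric field within the $n=2$ shell. With stated tolerances the Doppler uncertainty becomes 1.4~kHz (1.1~ppt), compared with 17.4~kHz in the Ramsey-Doppler proposal, and speeds need only be known to 0.5\%. For muonium we prove that, for weak excitation in a spherical Gaussian region, the spectrum multiplied by a fixed exponential peaks at the rest frequency, whatever the velocity distribution.
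\end{abstract}

\section{Introduction}
Positronium (Ps) and muonium (M) contain no nucleus, so their 1S-2S intervals can be compared directly with bound-state QED \cite{review}. The same intervals probe the Standard-Model Extension (SME) \cite{KV} and new forces between leptons \cite{PRC}. Both atoms are light and therefore fast. Time dilation lowers the rest frequency $\nu_0$ by $av^2$, where $a=\nu_0/2c^2$. For Ps at $10^5$~m/s this amounts to 68.6~MHz.

The Ps interval was measured to 3.2~MHz in 1993 \cite{Fee} and the M interval to 9.8~MHz in 2000 \cite{Meyer}. In 2016 Crivelli and Wichmann \cite{CW} described a 0.5~ppb Ps measurement, with the aim of reducing the Doppler uncertainty to 100~kHz by finding the mean speed to 4\%. Velocity reconstruction through Rydberg states followed \cite{Heiss}, as did a new CW measurement with an uncertainty of 6.0~MHz \cite{Borges}. The most accurate projection known to us for thermal sources is the Ramsey-Doppler scheme of Javary et al.\ \cite{Javary}, which corrects each atom with its reconstructed velocity. Its residual Doppler uncertainty, 17.4~kHz for Ps and 1.4~kHz for M, is its largest systematic error.

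For Ps we use an idea of Biraben et al.\ \cite{Biraben}, who proposed to oppose time dilation in hydrogen with a motional Stark shift. It was applied to the 1S-3S line by Hagel et al.\ \cite{Hagel}, and a related cancellation is used in ion clocks \cite{Dube}. The Zeeman and motional Stark effects of Ps with $n=2$ have long been known \cite{Curry}. What we add is a geometry in which the compensation works at the kHz level, the relativistic corrections needed to fix the field, and a bound on the remainder. For M we derive an identity for the line shape instead. All results are analytic.

\section{Doppler compensation in the positronium 1S-2S measurement}
We adopt the layout of Ref.~\cite{Javary}: two parallel standing waves of waist $w=0.3$~mm, separated by $L=15$~mm. An atom that crosses both moves almost in their common plane, although its speed and its direction in that plane are arbitrary. We apply a uniform field $B$ along the normal $z$ and write
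\[
 u=av_\perp^2,\qquad a=6.862866\times10^{-3}~{\rm Hz\,s^2/m^2},
\]
for the Doppler shift due to the motion in the plane. Let $R(u)$ be the sum of this shift and the motional Stark shift, averaged over the two triplet states with $|m|=1$.

Our main result concerns the effective Hamiltonian constructed below. For every $u_0\le140$~MHz there is a field between 108 and 112~mT for which
\begin{equation}
 |R'(u)|\le\frac{|u-u_0|}{W},\qquad
 |R(u)-R(u_0)|\le\frac{(u-u_0)^2}{2W},\qquad W=4.4~{\rm GHz},
 \label{main}
\end{equation}
for all $u\ge0$. Without the field, $|R'|=1$.

\paragraph{Dipole matrix elements.}
To cancel 50~MHz to 1~kHz we need the 2S-2P dipole elements to relative order $\alpha^2$. In this calculation lengths are in units of $2a_0$ and energies in units of $hcR_\infty$. The triplet Hamiltonian is $H_0+\alpha^2H_1$, with $H_0=p^2/2-1/r$ and \cite{BLP}
\[
 H_1=-\frac{p^4}{32}+\frac{11}{12}\pi\delta({\bf r})-\frac{O}{8}
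 +\frac{3}{8r^3}\,({\bf l}\cdot{\bf S}+t).
\]
Here ${\bf n}={\bf r}/r$, $O=p_i\,r^{-1}(\delta_{ij}+n_in_j)\,p_j$ and $t=({\bf S}\cdot{\bf n})^2-2/3$. In the states $^3P_{0,1,2}$ the operator ${\bf l}\cdot{\bf S}$ has the values $\lambda_J=-2,-1,1$, and $t$ has the diagonal elements $t_J=-2/3,\,1/3,\,-1/15$.

Degenerate perturbation theory replaces the coordinate $x$ inside the $n=2$ shell by $x+\alpha^2(H_1Gx+xGH_1)$, where $G$ is $(-1/8-H_0)^{-1}$ with that shell projected out. The spin-orbit coupling to a uniform electric field is linear in ${\bf p}=i[H_0,{\bf r}]$ and has no matrix elements inside the shell.

Take the radial functions $\phi_S=(2-r)e^{-r/2}$ and $\phi_P=re^{-r/2}$. Their squared norms are 8 and 24, and $\langle\phi_S|r|\phi_P\rangle=-72$. Following Dalgarno and Lewis \cite{DL}, we find $Gr\phi_S$ in the P wave and $Gr\phi_P$ in the S and D waves:
\begin{align*}
 f_1&=(r^3-30r)e^{-r/2},\\
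 f_0&=(-r^3+6r^2+6r-12)e^{-r/2},\\
 f_2&=-(r^3+6r^2)e^{-r/2}.
\end{align*}
These are checked with
\[
 (-\tfrac18-H_0)\,r^ke^{-r/2}
 =\tfrac12\big\{[k(k+1)-l(l+1)]r^{k-2}+(1-k)r^{k-1}\big\}e^{-r/2}
\]
and $\langle\phi_P|f_1\rangle=\langle\phi_S|f_0\rangle=0$. The radial form of $O$ is $\langle f|O|g\rangle=\int[2rf'g'+l(l+1)fg/r]\,dr$. All required integrals are sums of factorials:
\[
\begin{array}{c|rrrr}
 & p^4 & \pi\delta({\bf r}) & O & r^{-3}\\ \hline
 (f_1,\phi_P) & -108 & 0 & -78 & -24\\
 (\phi_S,f_0) & -60 & -6 & -30 & \\
 (\phi_S,f_2) & & & & 2
\end{array}
\]
Blank entries have zero angular coefficient. Since $t$ commutes with $\bf n$ and vanishes between S waves, the angular factor of the D-wave term is $t_J$ times that of the unperturbed dipole element. The entries therefore add up to $53/4-9\lambda_J-33t_J/4$. Dividing by $-72$, we find that the $2^3S_1$-$2^3P_J$ elements are multiplied by
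\begin{equation}
 q_0=1-\tfrac{49}{96}\alpha^2,\qquad
 q_1=1-\tfrac{13}{48}\alpha^2,\qquad
 q_2=1-\tfrac1{15}\alpha^2 .
 \label{q}
\end{equation}
As a check, the same table with the hydrogen operator $-p^4/8+\pi\delta/2+{\bf l}\cdot{\bf s}/2r^3$ gives the Dirac factors $1-5\alpha^2/12$ for $2P_{1/2}$ and $1-\alpha^2/6$ for $2P_{3/2}$.

\paragraph{Level shifts.}
For each atom we choose the $x$ axis along its motional field, of strength $E=v_\perp B$. Ps has no orbital magnetic moment. The linear Zeeman interaction only couples the Cartesian triplet spin state $z$ to the singlet $s$, with strength $b=g_e\mu_BB/h$, where $g_e\mu_B/h=28024.95$~MHz/T. The $|m|=1$ space is spanned by the spin states $x$ and $y$, which the two-photon transition preserves. The leading dipole element is $6ea_0$, so the squared Stark coupling is
\[
 X=(6ea_0E/h)^2=uB^2/K,\qquad K=1.1643727\times10^{-6}~{\rm T^2/MHz}.
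\]

All 2P levels lie below $2^3S_1$. The QED intervals to $^3P_{0,1,2}$ and $^1P_1$ are \cite{CMY,review}
\[
 \Delta_0=18498.25,\quad \Delta_1=13012.41,\quad
 \Delta_2=8626.71,\quad \Delta_s=11185.37
\]
in MHz, each uncertain by 0.08~MHz. Decay adds $i\Gamma$ to each interval, where $\Gamma=24.87$~MHz is half the difference of the 2P and 2S widths.

Denote by $ij$ the P state with spin $i$ and orbital $j$. The trace, antisymmetric and symmetric traceless triplet combinations have $J=0,1,2$. Hence the 2S state with spin $y$ forms a closed block with $\{yx,xy\}$, and the one with spin $x$ forms a closed block with $\{xx,yy,zz,sz\}$. Eliminating the P states gives exact equations for the complex shifts $\sigma_x$ and $\sigma_y$ of these 2S states:
\begin{equation}
 \sigma_j=X\chi_j(\sigma_j+i\Gamma).
 \label{sec}
\end{equation}
With $g_J=1/(\zeta+\Delta_J)$, the two functions are
\begin{align*}
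 \chi_y(\zeta)&=\tfrac12(q_1^2g_1+q_2^2g_2),\\
 \chi_x(\zeta)&=\tfrac13(q_0^2g_0+2q_2^2g_2)
 +\frac{b^2(q_0g_0-q_2g_2)^2/9}{\zeta+\Delta_s-b^2(g_0+2g_2)/3}.
\end{align*}

The other shells contribute the polarizability $9/2$ to 1S and $-\langle\phi_S|r|f_1\rangle/12=120$ to 2S. They shift the transition by $-\chi_fX$, where $\chi_f=115.5/(18cR_\infty)$. The diamagnetic shift is $\nu_d=26e^2a_0^2B^2/m_eh=3.096~{\rm MHz}\times(B/{\rm T})^2$, about 38~kHz. The mean of the two resonance frequencies is thus
\begin{equation}
 \nu=\nu_0+\nu_d+R(u)-av_z^2,\qquad
 R(u)=\tfrac12{\rm Re}(\sigma_x+\sigma_y)-\chi_fX-u .
 \label{nu}
\end{equation}

Equations (\ref{sec}) and (\ref{nu}) define our model. It omits radiative corrections to the dipole elements, whose relative effect on the Stark shift we estimate as $\alpha^3\ln\alpha^{-2}\approx4\times10^{-6}$. It also omits kinematic terms of relative order $v^2/c^2\sim10^{-7}$, and diamagnetic and other-shell changes of the intervals, which are below the uncertainty of the intervals.

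\paragraph{The compensating field.}
At small speed $R'(0)=\bar\chi B^2/K-1$, where
\[
 \bar\chi=\tfrac12{\rm Re}[\chi_x(i\Gamma)+\chi_y(i\Gamma)]-\chi_f .
\]
We evaluate this at $B=110.11$~mT in units of $10^{-5}$/MHz. For $q_J=1$ we have $\chi_x(0)=9.569302$ and $\chi_y(0)=9.638438$, with mean 9.603870. Equation (\ref{q}) adds $-0.000152$, the width adds $-0.000066$, and the other shells add $-0.000195$. So $\bar\chi=9.603457$, and $R'(0)$ vanishes at
\begin{equation}
 B_*=\sqrt{K/\bar\chi}=110.1114(5)~{\rm mT}.
\end{equation}
The relative uncertainty of $\bar\chi$ is $9\times10^{-6}$. It combines the omitted radiative terms with $8.2\times10^{-6}$ from the intervals, whose errors we take to be fully correlated. At $B=0$ the same formulas give a spin-averaged DC Stark shift of 65~kHz at 340~V/m, in agreement with the 66(4)~kHz of Ref.~\cite{Borges}.

\paragraph{Proof of the bound.}
Let $B\le112$~mT and drop the index $j$. Diagonalizing the P block gives $\chi(\zeta)=\sum_kn_k/(\zeta+\Lambda_k)$, with $n_k>0$ and $0.9999<\sum_k n_k\le1$. The Zeeman term has norm $b<3.14$~GHz, so $5~{\rm GHz}<\Lambda_k<21.7$~GHz. The function $\chi$ decreases between its poles and has one zero between each neighboring pair. Therefore
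\[
 \frac1{\chi(\zeta)}=A\zeta+C-\sum_k\frac{c_k}{\zeta+\mu_k},
\]
with $A>0$, $c_k>0$, $\mu_k>5$~GHz and $C=\sum n_k\Lambda_k/(\sum n_k)^2<22$~GHz.

Equation (\ref{sec}) reads $X=F(\sigma)$ with $F(\sigma)=\sigma/\chi(\sigma+i\Gamma)$. Setting $m_k=\mu_k+i\Gamma$, we obtain
\[
 F'=2A\sigma+C+iA\Gamma-\sum_k\frac{c_km_k}{(\sigma+m_k)^2},\qquad
 F''=2A+2\sum_k\frac{c_km_k}{(\sigma+m_k)^3}.
\]
For ${\rm Re}\,\sigma\ge0$ we have $|\sigma+m_k|\ge\mu_k$. Also $|m_k|\le(1+\epsilon)\mu_k$ with $\epsilon=1.3\times10^{-5}$. Since $\chi(0)<10^{-4}$/MHz, it follows that
\[
 {\rm Re}\,F'\ge\frac1{\chi(0)}-\epsilon C\ge\frac{1-3\times10^{-5}}{\chi(0)},
 \qquad
 |F''|\le2(1+\epsilon)\frac{|\chi'(0)|}{\chi(0)^2}.
\]
The 2S branch starts at $\sigma=0$ and obeys $d\sigma/dX=1/F'$. This derivative is bounded and has positive real part, so the branch stays in the right half-plane for all $X\ge0$. Along it,
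\[
 \left|\frac{d^2\sigma}{dX^2}\right|=\frac{|F''|}{|F'|^3}
 \le2.0004\,\chi(0)\,|\chi'(0)| .
\]

For $j=y$ the product $\chi(0)|\chi'(0)|$ is below $9.33\times10^{-13}$~MHz$^{-3}$. For $j=x$ it increases with $B$ and is below $9.69\times10^{-13}$~MHz$^{-3}$ at 112~mT. As $dX/du=B^2/K\le10774$~MHz, we get
\[
 |R''(u)|\le2.26\times10^{-4}~{\rm MHz}^{-1}<1/W\qquad(u\ge0).
\]
Now $R'(0)<-0.037$ at 108~mT and $R'(0)>0.034$ at 112~mT, while $|R'(u_0)-R'(0)|\le u_0/W<0.032$. By continuity $R'(u_0)=0$ at some field in between. Integrating the bound on $R''$ once and twice from $u_0$ proves Eq.~(\ref{main}).

\paragraph{Expected accuracy.}
Consider first a speed of $10^5$~m/s known to 4\%, as in Ref.~\cite{CW}. Then $u$ is uncertain by 5.6~MHz, but by Eq.~(\ref{main}) $R$ is uncertain by at most 3.6~kHz. For a broad distribution one can take $u_0=137$~MHz. Any error in $u$ is then suppressed at least thirtyfold for all speeds up to $2\times10^5$~m/s, which covers 98\% of a 500~K Maxwell distribution.

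For a complete Doppler budget we take $u_0=50$~MHz, or $v_\perp=8.5\times10^4$~m/s, near the peak of that distribution. Equation (\ref{sec}) then gives $B\approx110.68$~mT and a calculable offset $R(u_0)\approx0.26$~MHz. We accept atoms within $\pm5$~MHz of $u_0$, the window used in Ref.~\cite{Javary}. If $u$ is known to 0.5~MHz for each atom, Eq.~(\ref{main}) limits the error of the correction to $(5\times0.5+0.5^2/2)/4400$~MHz $=0.6$~kHz. Errors in $\bar\chi$ and $B$ contribute $u_0\,\delta\bar\chi/\bar\chi$ and $2u_0\,\delta B/B$. Three further effects must be counted.

First, motion along $B$ is not compensated. For weak excitation, an atom crossing the beams at heights $z_1$ and $z_2$ contributes to the fringe with weight $\exp[-2(z_1^2+z_2^2)/w^2]$. If the flux is uniform on the scale of $w$, then $\langle(z_2-z_1)^2\rangle=w^2/2$. For a flight time $T\ge L/v_\perp$ this gives
\[
 \langle av_z^2\rangle=\frac{aw^2}{2T^2}\le\frac{uw^2}{2L^2}\approx10~{\rm kHz}.
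\]
We assume that this correction is known to 10\%.

Second, the $x$ and $y$ lines are split by $D={\rm Re}(\sigma_y-\sigma_x)\approx0.37$~MHz. Let their fringes have weights $1\mp\xi$, and let $\Phi$ be the Ramsey phase relative to the mean frequency. Their sum is proportional to
\[
 \cos(\pi DT)\cos\Phi+\xi\sin(\pi DT)\sin\Phi .
\]
Its center is displaced by $\arctan[\xi\tan(\pi DT)]/2\pi T\approx\xi\times0.2$~MHz for $T\le350$~ns. A source without tensor alignment populates the two states equally. Unequal quenching, which follows from ${\rm Im}\,\sigma_j$, produces $\xi\approx0.003$ between the beams at normal incidence, and the flight to the detector is treated in the same way.

Third, a stray field $E_s$ along the motional field shifts the line by about $2uE_s/E$. This is 0.21~MHz for the 20~V/m assumed in Ref.~\cite{Javary}. The term is odd in $B$ on every trajectory, so $B$ must be reversed. The mean of the two results is free of it as far as the stray field and the trajectories are reproduced, and their difference can be used to null it.

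\begin{table}[ht]
\centering
\begin{tabular}{llc}
\hline
Source & Assumed tolerance & kHz\\ \hline
Speed in the plane & 0.5~MHz in $u$ (0.5\% in speed) & 0.6\\
Motion along $B$ & 10\% of the correction & 1.0\\
Stark coefficient & $9\times10^{-6}$ & 0.5\\
Magnetic field & 2~ppm, averaged along the path & 0.2\\
Spin imbalance & $\xi$ known to 0.002 & 0.4\\
Stray electric field & reproduced to 0.2\% on reversal & 0.4\\ \hline
Sum in quadrature & & 1.4\\
Ramsey-Doppler scheme \cite{Javary} & & 17.4\\ \hline
\end{tabular}
\caption{Doppler uncertainty for Ps, including the errors introduced by the field. The tolerances are requirements on a future experiment.}
\label{tab}
\end{table}

Table~\ref{tab} collects these terms. The total is 1.4~kHz, or 3.1~kHz if they are added linearly. The dependence on fine-structure theory is weak: an error of 1~MHz in the intervals would move the result by 5~kHz.

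The field costs some signal. The 2P admixture of 0.5\% adds 0.26~MHz to the natural width of 1.26~MHz. The $m=0$ third of the atoms is lost, because its Zeeman shift is 0.33~GHz. At that detuning the transit-time envelope has fallen to about $10^{-5}$, so these atoms do not disturb the fringe.

\section{Doppler compensation in the muonium 1S-2S measurement}
In M the 2P levels lie on both sides of 2S and have an orbital Zeeman effect, so the proof above does not apply. We use instead the fact that the Doppler shift and the squared transit-time width are both quadratic in the velocity. The Gaussian line of a single trajectory is well known \cite{BBC,Borges}. It is also known in statistics that a mixture of Gaussians whose means are proportional to their variances becomes symmetric on multiplication by an exponential \cite{BP}. In a CW beam this proportionality fails, since motion along the beam shifts the line without broadening it. It can be restored in all three dimensions with the colliding pulses used in frequency-comb spectroscopy \cite{comb}.

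Take two counterpropagating trains of unchirped pulses, with field envelopes
\[
 \exp[-(y^2+z^2)/w^2-(t\mp x/c)^2/\tau^2].
\]
The product of a colliding pair is $\exp[-2(y^2+z^2)/w^2-2x^2/c^2\tau^2]$ times a function of time alone. We assume that the repetition rate greatly exceeds the linewidth, so that only one sum frequency $\nu$ is near resonance. The Doppler-free coupling then has the static profile $\exp(-2\sum_ix_i^2/w_i^2)$. It is spherical when $c\tau=w$, which means $\tau=1.0$~ps for $w=0.3$~mm. Diffraction is negligible over this region.

Suppose that the excitation is weak and that atoms cross the whole region before they are detected. Let $N(\nu)$ be the resulting spectrum after background subtraction, and define
\begin{equation}
 \widetilde N(\nu)=e^{\kappa(\nu-\nu_r)}N(\nu),\qquad \kappa=\pi^2w^2\nu_0/c^2 .
\end{equation}
The reference $\nu_r$ affects only the normalization, and the known value of $\nu_0$ is ample for computing $\kappa$. Let $|w^2/w_i^2-1|\le\eta$ for all three axes, and let all speeds be at most $v_m<c/10$. Then, for any distribution of positions and velocities, every maximum $\nu_p$ of $\widetilde N$ satisfies
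\begin{equation}
 |\nu_p-\nu_0|\le\eta\,av_m^2+\nu_0v_m^4/7c^4 .
 \label{mu}
\end{equation}

To prove this, note that along a straight trajectory the coupling is proportional to $e^{-2Qt^2}$, with $Q=\sum_iv_i^2/w_i^2$ and a suitable origin of time. Put $\delta=\nu-\nu_0\sqrt{1-v^2/c^2}$, and let $\gamma$ be half the difference of the 1S and 2S decay rates. The excitation probability is proportional to
\[
 \left|\int e^{-2Qt^2-\gamma t-2\pi i\delta t}\,dt\right|^2
 =\frac{\pi}{2Q}\,e^{\gamma^2/4Q}\,e^{-\pi^2\delta^2/Q}.
\]
The impact parameter, survival and detection efficiency contribute nonnegative factors independent of $\nu$. Multiplication by $e^{\kappa\nu}$ turns this Gaussian into one of the same width, centered at
\[
 \nu_0\sqrt{1-v^2/c^2}+\frac{\kappa Q}{2\pi^2}
 =\nu_0\left(\sqrt{1-v^2/c^2}+\frac{v^2}{2c^2}\right)
 +a\sum_iv_i^2\left(\frac{w^2}{w_i^2}-1\right).
\]
Every such center lies in the interval (\ref{mu}). Each Gaussian is strictly increasing below that interval and strictly decreasing above it. The same holds for their sum $\widetilde N$, which proves the claim.

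For a spherical region and $v_m=2\times10^4$~m/s, more than twice the rms speed of a 300~K source, the bound is 7~mHz. To this order all the Gaussians share one center, so $\widetilde N$ is symmetric about $\nu_0$. In practice the shape of the optical field sets the limit. The centroid of $\widetilde N$ is the weighted mean of the centers, so its error is at most $\eta a\langle v^2\rangle$ plus the same 7~mHz. For an rms speed of $6\times10^3$~m/s in the weighted signal and $\eta=10^{-3}$, this is 0.5~kHz. That is below the 1.4~kHz of Ref.~\cite{Javary}, and it requires no velocity measurement or source model.

This method does not have Ramsey resolution. With $w=0.3$~mm the line has a standard deviation of about 4.5~MHz, so a statistical error of 1~kHz needs of order $2\times10^7$ events. The light shift must be extrapolated to zero power. Pulse chirp, which reintroduces a first-order Doppler shift \cite{comb}, must be controlled separately.

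\section{Conclusions}
A static magnetic field makes the Ps 1S-2S frequency stationary with respect to the velocity in the plane of a Ramsey apparatus, with the remainder bounded by Eq.~(\ref{main}). Under the tolerances of Table~\ref{tab}, the Doppler uncertainty is twelve times smaller than the Ramsey-Doppler projection and seventy times smaller than the goal of Ref.~\cite{CW}. Keeping the other entries of Ref.~\cite{Javary}, the total systematic uncertainty falls from 20 to 10~kHz and is then almost entirely due to the AC Stark shift. For M, Eq.~(\ref{mu}) replaces knowledge of the atomic velocities by knowledge of the optical field. In both cases the suppression also applies to slow drifts of the source velocity, which could imitate the annual signal of the SME. We claim no gain in counting statistics, and the tolerances remain to be demonstrated experimentally.

\end{document}
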